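# Rigidity and finiteness of critical Z/2 eigensections on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydys, He and Salm proved that a critical Z/2 eigensection on $S^2$ is deformation rigid if it is minimal and non-degenerate. We remove the non-degeneracy hypothesis, and we prove rigidity also against deformations that create new branch points. For four branch points no hypothesis is needed. We also prove that below any bound there are only finitely many critical eigenvalues, over all configurations of all sizes, and only finitely many minimal critical eigensections up to rotation and scaling. The main tool is that the eigenvalue problem is definable in an o-minimal structure, uniformly as branch points collide.

## 1. Introduction

A *configuration* is a set $P=\{p_1,\dots,p_{2n}\}$ of $2n\ge2$ distinct points of the round unit sphere. Let $\mathcal I_P\to S^2\setminus P$ be the flat Euclidean line bundle with monodromy $-1$ around each point. Let $H_P$ be the Hilbert space of its sections $u$ with $u,du\in L^2$. Truncation and logarithmic cut-offs show that smooth sections vanishing near any given finite set are dense in $H_P$. With $\Delta=-d^*d$, put
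$$V(P,\lambda)=\{u\in H_P:\Delta u+\lambda u=0\},$$
$$K(P,\lambda)=\{u\in V(P,\lambda): |u|=O(\operatorname{dist}(\cdot,P)^{3/2})\}.$$
A non-zero $f\in K(P,\lambda)$ is a *critical eigensection*, and then $\lambda$ and $(P,\lambda)$ are called critical. The section $f$ is *non-degenerate* if it vanishes to order exactly $3/2$ at every point of $P$. It is *minimal* if $\dim V(P,\lambda)=4$, which is the least possible value.

If $\lambda=\mu(\mu+1)$, then $d(|x|^\mu f)$ is a homogeneous Z/2 harmonic 1-form on $\mathbb R^3$. These are the singularity models of Taubes and Wu [TW1, TW2].

### Previous results

Chen and He [CH] proved that the tetrahedral eigensections of [TW1] are rigid and non-degenerate. They also showed that for each $n\ge2$ infinitely many configurations carry a critical eigensection, while a generic configuration carries none.

To my knowledge, the best general rigidity theorem is the following.

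**Theorem (Haydys–He–Salm [HHS]).** *Let $f\in K(P,\lambda)$ be minimal and non-degenerate. Every critical eigensection with nearby eigenvalue, on a nearby configuration with the same number of points, is a constant multiple of a rotation of $f$.*

### New results

For configurations $P,P'$ of any sizes, let $\mathbf d(P,P')$ be the least total length of a system of arcs that pairs off the points of the disjoint union $P\sqcup P'$. Moving the points slightly is a small change for $\mathbf d$. So is creating a close pair of points, or splitting one point into three.

**Theorem A (rigidity).** *Let $f\in K(P,\lambda)$ be a critical eigensection. Assume that $f$ is minimal, or that $|P|=4$. Then there is $\varepsilon>0$ with the following property. Suppose that $P'$ is a configuration with any number of points, that*
$$\mathbf d(P,P')<\varepsilon,\qquad |\lambda'-\lambda|<\varepsilon,$$
*and that $0\ne f'\in K(P',\lambda')$. Then $\lambda'=\lambda$, and $P'=RP$ and $f'=c\,f\circ R^{-1}$ for some $R\in SO(3)$ and $c\in\mathbb R$.*

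Let $\mathcal X_n\subset(S^2)^{2n}$ be the space of ordered configurations. It has dimension $4n$.

**Theorem B (finiteness).** *Let $\Lambda>0$, and consider configurations of all sizes together.*

1. *Only finitely many $\lambda\le\Lambda$ are critical.*
2. *Up to rotation and scaling, there are only finitely many minimal critical eigensections with $\lambda\le\Lambda$. Every critical eigensection with four branch points is minimal.*
3. *The ordered critical pairs with $\lambda\le\Lambda$ form a finite union of connected $C^1$ submanifolds $S\subset\mathcal X_n\times\mathbb R$, with $n\le\Lambda-2$. The eigenvalue is constant on each $S$. If $(P,\lambda)$ lies in $S$, or is a $\mathbf d$-limit of points of $S$, then*
$$\dim S\le\min\{2n,\ \dim V(P,\lambda)-1\}.$$

Parts 1 and 3 assume neither minimality nor non-degeneracy. Part 1 says that the degrees $\mu$ of all the singularity models form a closed discrete set.

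For $n\ge2$, rotations account for three dimensions. So by part 3 a critical configuration has at most $\dim V(P,\lambda)-4$ moduli. Part 3 also sharpens the genericity theorem of [CH]: critical configurations form a countable union of submanifolds of at most half the dimension of $\mathcal X_n$.

Minimality cannot simply be deleted from the theorem of [HHS].

**Proposition C (sharpness).** *The vertex set of the regular icosahedron carries non-degenerate critical eigensections for which the conclusion of that theorem, and hence of Theorem A, fails.*

In this example the section varies and the configuration stays fixed. I do not settle whether the *configuration* of a non-minimal critical eigensection with six or more points can move non-trivially.

### Method

Section 4 bounds the dimension of any smooth family of critical pairs. It uses the derivative of the family, as in [D, HHS], but at a point where the vanishing orders are locally constant. This replaces non-degeneracy. Section 5 shows that finitely many smooth families account for all critical pairs with $\lambda\le\Lambda$, even though branch points may collide.

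## 2. Preliminaries

Fix $\Lambda$. All eigenvalues below lie in $[0,\Lambda]$.

A *stereographic coordinate* is a holomorphic coordinate $z:S^2\to\hat{\mathbb C}$ in which the metric is $4|dz|^2/(1+|z|^2)^2$. If $z$ is one, so is $(z-c)/(1+\bar cz)$. We have $\Delta=(1+|z|^2)^2\partial_z\partial_{\bar z}$. Hence $z^mF(|z|^2)$ solves $\Delta u+\lambda u=0$ exactly when
$$xF''+(m+1)F'+\lambda(1+x)^{-2}F=0 .$$
For $m\ge0$ the regular solution is the hypergeometric series
$$F_m(x)=\sum_{l\ge0}\Big(\prod_{i=0}^{l-1}\frac{i(i+1)-\lambda}{(i+1)(i+m+1)}\Big)\Big(\frac x{1+x}\Big)^l .$$
Each factor in the product has modulus at most $1+|\lambda|$. So there is $x_0>0$ such that $F_m$ is holomorphic in $(\lambda,x)$ and
$$|F_m(x)-1|\le\tfrac12\qquad(m\ge0,\ |\lambda|\le\Lambda+1,\ |x|\le x_0).\tag{1}$$

At each $p_j$ choose a stereographic coordinate $z_j=re^{i\vartheta}$ centred there, and identify nearby sections with functions antiperiodic in $\vartheta$. The second solution in Fourier mode $k$ behaves like $r^{-k}$ and has infinite energy. So, as in [TW1], each $u\in V(P,\lambda)$ has an expansion
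$$u=\operatorname{Re}\sum_{k=\frac12,\frac32,\dots}a_{j,k}(u)\,z_j^kF_k(|z_j|^2).\tag{2}$$
By (1) it converges near $p_j$ and may be differentiated term by term. The *order* of $u$ at $p_j$ is the least $k$ with $a_{j,k}(u)\ne0$. It is finite if $u\ne0$, by unique continuation. We have $u\in K(P,\lambda)$ exactly when all $a_{j,1/2}(u)$ vanish.

For a smooth vector field $X$ put $\alpha_j(X)=dz_j(X(p_j))$. With remainders that may be differentiated,
$$u=\operatorname{Re}(az_j^k)+O(r^{k+1})\ \Longrightarrow\ Xu=\operatorname{Re}\big(k\,\alpha_j(X)\,a\,z_j^{k-1}\big)+O(r^k).\tag{3}$$
Killing fields commute with $\Delta$, so they map $K(P,\lambda)$ into $V(P,\lambda)$.

**Lemma 1.** *If $(P,\lambda)$ is critical and $|P|=2n$, then $\lambda\ge n+2$.*

*Proof.* We use the standard Euler count for nodal partitions. Let $f$ be critical. By (2) and the usual local structure of nodal sets, $P\cup\{f=0\}$ is a finite graph with all valences at least $2$. (Put a vertex on each closed curve.) A point of $P$ of order $k$ has valence $2k\ge3$. So the number of edges exceeds the number of vertices by at least $n$, and Euler's formula gives at least $n+2$ faces.

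Some face has area at most $4\pi/(n+2)$, and $|f|$ is a Dirichlet eigenfunction on it. By the Faber–Krahn inequality [Ch], $\lambda$ is at least the first Dirichlet eigenvalue of the cap $\{x_3>h\}$ with $2/(1-h)=n+2$. On this cap
$$-\Delta(x_3-h)=2x_3\ge(n+2)(x_3-h).$$
Pairing with the first eigenfunction of the cap gives the claim. ∎

The next lemma follows from the spectral continuity results of [TW2, CH]. We include a proof.

**Lemma 2.** *Suppose $|P_i|$ is bounded, $\mathbf d(P_i,P)\to0$ and $\lambda_i\to\lambda$. Then $\limsup\dim V(P_i,\lambda_i)\le\dim V(P,\lambda)$.*

*Proof.* Suppose that along a subsequence $V(P_i,\lambda_i)$ contains $L^2$-orthonormal sections $u_{i,1},\dots,u_{i,N}$. We may assume that the points of $P_i$ converge. Let $Q$ consist of their limits together with $P$.

For large $i$, each small disc about a point of $Q$ contains an even number of points of $P_i\sqcup P$. Thus $\mathcal I_{P_i}\cong\mathcal I_P$ outside these discs. By interior elliptic estimates, a subsequence of each $u_{i,l}$ converges smoothly on compact subsets of $S^2\setminus Q$ to a solution $u_l$ of finite energy. By the density statement in Section 1, $u_l\in V(P,\lambda)$.

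The functions $|u_{i,l}|$ are bounded in $H^1(S^2)$, hence in $L^4$. So no $L^2$ mass concentrates at $Q$, and $u_1,\dots,u_N$ are orthonormal. ∎

## 3. A residue identity and small configurations

Identities of the following kind are due to Taubes and Wu [TW2]. Chen and He used them to study four-point configurations, and the exclusion of antipodal pairs below is their result [CH, Theorem 1.5]. We give complete proofs. Write $V=V(P,\lambda)$ and $K=K(P,\lambda)$.

**Lemma 3.** *Let $k,k'\in\{\frac12,\frac32,\dots\}$. Suppose $u,u'\in V$ have order at least $k$ and $k'$, respectively, at every point of $P$. Then for every Killing field $X$,*
$$\operatorname{Re}\sum_ja_{j,k}(u)\,a_{j,k'}(u')\,\alpha_j(X)^{k+k'}=0.$$

*Proof.* Put $q=k+k'$. The section $w=X^qu'$ solves the eigenvalue equation on $S^2\setminus P$. By (3),
$$w=\operatorname{Re}\big(C\alpha_j(X)^qa_{j,k'}(u')z_j^{-k}\big)+O(r^{1-k}),\qquad C=k'(k'-1)\cdots(1-k)\ne0 .$$
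By Green's formula, the integrals $\int(u\,\partial_rw-w\,\partial_ru)\,r\,d\vartheta$ over the circles $|z_j|=r$ sum to zero. As $r\to0$, the $j$-th integral tends to $-2\pi kC\operatorname{Re}\big(a_{j,k}(u)a_{j,k'}(u')\alpha_j(X)^q\big)$. ∎

**Corollary 4.** $\dim V-\dim K\le2n$.

*Proof.* Choose $X$ with no zero on $P$, and take $k=k'=\frac12$. The map $u\mapsto(a_{j,1/2}(u))_j$ embeds $V/K$ in $\mathbb C^{2n}=\mathbb R^{4n}$. Its image is isotropic for the non-degenerate form $\operatorname{Re}\sum_j\alpha_j(X)a_ja_j'$. ∎

**Proposition 5.** *Let $(P,\lambda)$ be critical.*

(a) *If $|P|=4$, then $\dim V=4$, $\dim K=1$, and the critical eigensection is non-degenerate.*

(b) *If $|P|=2$, then $\dim V\ge4$. Up to rotation and scaling, there is exactly one minimal critical eigensection with two branch points.*

*Proof.* Write $X(x)=\omega\times x$. Then $\alpha_j(X)=\omega\cdot\nu_j$, where $\nu_j$ and $\bar\nu_j$ span the two null lines of $p_j^\perp\otimes\mathbb C$. These lines are points of the conic $\{\nu\cdot\nu=0\}\subset\mathbb{CP}^2$. The pairs belonging to $p_i$ and $p_j$ are disjoint unless $p_i=\pm p_j$.

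Lemma 3 says that $(a_{j,k}(u)a_{j,k'}(u'))_j$ belongs to the real vector space
$$\mathcal R_q=\Big\{c\in\mathbb C^{2n}:\sum_j(c_j\nu_j^q+\bar c_j\bar\nu_j^q)=0\text{ in }\operatorname{Sym}^q\mathbb C^3\Big\},\qquad q=k+k'.$$
The map $[\nu]\mapsto[\nu^q]$ embeds the conic as a rational normal curve of degree $2q$. Its points span a vector space of dimension $2q+1$, and any $2q+1$ of them are independent. Also, $\mathcal R_q$ is a real form of the space of complex linear relations among the $\nu_j^q$ and $\bar\nu_j^q$. So if $P$ has no antipodal pair,
$$\dim\mathcal R_q=\max\{0,\,4n-2q-1\}.\tag{4}$$
If $0\ne f\in K$ and $k\ge\frac32$ is its smallest order on $P$, then
$$0\ne(a_{j,k}(f)^2)_j\in\mathcal R_{2k}.\tag{5}$$

*Four points, no antipodal pair.* By (4) and (5), every non-zero $f\in K$ has $k=\frac32$. The space $\mathcal R_3$ is a line. Its non-zero elements have no zero entry, since any seven points of the curve are independent. So all $b_j=a_{j,3/2}(f)$ are non-zero.

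If $f'\in K$, then $(b_ja_{j,3/2}(f'))_j=t(b_j^2)_j$ for some real $t$. Thus $f'-tf$ has all orders at least $\frac52$, so it vanishes. Hence $\dim K=1$.

The map $u\mapsto(b_ja_{j,1/2}(u))_j$ embeds $V/K$ in $\mathcal R_2$, which has dimension $3$. On the other hand, $X\mapsto Xf$ embeds the Killing fields in $V/K$, by (3). So $\dim V=4$.

*Four points, exactly one antipodal pair $p_2=-p_1$.* There are six distinct points on the conic, and those belonging to $p_3,p_4$ occur once each. Lemma 3 with $q=3$ gives $a_{3,3/2}(f)=a_{4,3/2}(f)=0$ for all $f\in K$. Hence the rotation field about the axis through $p_1$ maps $K$ into $K$. It lowers the order at $p_3$ by exactly one, so iterating it gives a contradiction.

*Four points, two antipodal pairs.* The antipodal map lifts to a flat isometry $J$ of $\mathcal I_P$. Its square is the monodromy along a great circle missing $P$. Such a circle has two points of $P$ on each side, so $J^2=1$. Choose $0\ne f\in K$ with $Jf=\pm f$, and let $k$ be its smallest order.

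Since $J$ commutes with Killing fields, the boundary integrals at $p$ and $-p$ in the proof of Lemma 3, with $u=u'=f$, are equal. So the identity holds with the sum restricted to two non-antipodal points. By (4) with $n=1$, the coefficients $a_{j,k}(f)$ vanish at these two points. By symmetry they vanish at all four, a contradiction. This proves (a).

*Two points.* By (4) and (5) the points are antipodal. In polar coordinates $(\varphi,\vartheta)$, separation of variables gives the complete system of eigensections
$$\sin^k\!\varphi\;C_l^{(k+1/2)}(\cos\varphi)\operatorname{Re}(ae^{ik\vartheta}),\qquad k=\tfrac12,\tfrac32,\dots,\quad l=0,1,\dots,$$
where $C_l^{(k+1/2)}$ are the Gegenbauer polynomials. The eigenvalue is $\mu(\mu+1)$ with $\mu=k+l$. Thus $\dim V=2\mu+1$, and criticality requires $\mu\ge\frac32$. In the minimal case $K$ consists of the sections $\sin^{3/2}\!\varphi\operatorname{Re}(ae^{3i\vartheta/2})$. The non-zero ones are related by rotation and scaling. ∎

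## 4. The dimension of a family

**Proposition 6.** *Let $S\subset\mathcal X_n\times\mathbb R$ be a connected $C^1$ submanifold on which $\dim V$ and $\dim K\ge1$ are constant. Then $\lambda$ is constant on $S$, and*
$$\dim S\le\dim V-\dim K.$$

*Proof.* Write $V(t)$ and $K(t)$ for the spaces at $t\in S$. Fix $t_0=(P,\lambda)\in S$.

*Step 1: the spaces $K(t)$ form a $C^1$ bundle near $t_0$.* For $t$ near $t_0$ choose diffeomorphisms $\Phi_t$ of $S^2$, depending smoothly on the configuration, with $\Phi_{t_0}=\mathrm{id}$. We require that on a fixed disc about $p_j$, the map $\Phi_t$ is a rotation taking $p_j$ to $p_j(t)$. Flows of cut-off Killing fields provide such maps.

Pulling back the form $\int(|du|^2-\lambda(t)u^2)$ by $\Phi_t$ gives a $C^1$ family of Fredholm operators $L_t:H_P\to H_P^*$. Let $\mathsf T:H_P\to\mathbb C^{2n}$ record the Fourier mode $\frac12$ on a fixed small circle about each $p_j$. By (1) and (2),
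$$\Phi_t^*K(t)=\ker(L_t,\mathsf T).$$
These are kernels of constant dimension of a $C^1$ family of Fredholm operators, so they form a $C^1$ vector bundle. In particular, every $f\in K(t_0)$ extends to a $C^1$ family $g_t\in\Phi_t^*K(t)$.

*Step 2: the derivative is an eigensection.* For $\xi=(\dot p_1,\dots,\dot p_{2n},\dot\lambda)\in T_{t_0}S$, put
$$Y_\xi=\partial_\xi\Phi,\qquad h_\xi=\partial_\xi g-Y_\xi f.$$
Near $p_j$ the field $Y_\xi$ is Killing, with value $\dot p_j$ at $p_j$. Since $f$ is critical, $Y_\xi f\in H_P$. Hence $h_\xi\in H_P$.

On $S^2\setminus P$, the section $h_\xi$ is the derivative of $g_t\circ\Phi_t^{-1}$ in the sense of distributions. Differentiating the eigenvalue equation gives
$$(\Delta+\lambda)h_\xi=-\dot\lambda f.$$
By density this holds weakly against all of $H_P$. Testing against $f\ne0$ gives $\dot\lambda=0$. So $\lambda$ is constant on $S$, and $h_\xi\in V(t_0)$.

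*Step 3: choice of base point.* Let $k_j(t)\ge\frac32$ be the least order at $p_j(t)$ of an element of $K(t)$. Choose $t_0\in S$ minimising $\sum_jk_j(t)$, and put $k_j=k_j(t_0)$.

Non-vanishing of a Fourier mode is an open condition. So Step 1 gives $k_j(t)\le k_j$ near $t_0$. By the choice of $t_0$, it follows that $k_j(t)=k_j$ near $t_0$.

Choose $f\in K(t_0)$ with $a_{j,k_j}(f)\ne0$ for all $j$. This only requires avoiding finitely many proper subspaces. None of the sections $g_t$ has a Fourier mode $k_j-1$ near $p_j$, so $\partial_\xi g$ has none. By (3),
$$a_{j,k_j-1}(h_\xi)=-k_j\,a_{j,k_j}(f)\,dz_j(\dot p_j).$$
If $h_\xi\in K(t_0)$, the left side vanishes by the definition of $k_j$. Then every $\dot p_j$ vanishes, and $\xi=0$. Thus $\xi\mapsto h_\xi$ induces an injective linear map $T_{t_0}S\to V(t_0)/K(t_0)$. ∎

## 5. Definability

"Definable" means definable, with real parameters, in the structure $\mathbb R_{\mathrm{an,exp}}$. Semialgebraic sets, the logarithm on $(0,\infty)$, and restrictions of real-analytic functions to compact boxes are definable. Definability is preserved by finite Boolean operations, compositions and images.

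This structure is o-minimal [DM]. We use two consequences [vdD, Chapters 4 and 7].

- Every definable set is a finite disjoint union of definable connected $C^1$ submanifolds.
- Dimension is invariant under definable bijections and additive under products. A definable set of dimension zero is finite.

**Proposition 7.** *On $\mathcal X_n\times[0,\Lambda]$, the functions $\dim V(P,\lambda)$ and $\dim K(P,\lambda)$ are definable and take finitely many values.*

The difficulty is that $\mathcal X_n$ is not compact. We describe collisions by trees of clusters, as in the Fulton–MacPherson compactification [FM], and solve the equation explicitly on the necks between scales.

### Step 1. Charts

Let $T$ be a finite rooted tree with root $o$ and leaves $1,\dots,2n$. Call the remaining vertices *inner*, and write $v^-$ for the parent of $v$. Fix a stereographic coordinate $z$, taken from a fixed countable family whose poles are dense. Fix a rational $\delta\in(0,1)$ such that $\delta^2<x_0/2$ and the spherical disc $\{|z|<\delta\}$ has first Dirichlet eigenvalue greater than $\Lambda$.

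Given $\gamma_v\in\mathbb C$ for $v\ne o$, and $\epsilon_v\in(0,1)$ for inner $v$, set $w_o=z$ and $\rho_o=1$. Define recursively
$$\zeta_v=\frac1\delta\,\frac{w_{v^-}-\gamma_v}{1+\rho_{v^-}^2\bar\gamma_vw_{v^-}}\quad(v\ne o),\qquad w_v=\frac{\zeta_v}{\epsilon_v},\quad\rho_v=\delta\epsilon_v\rho_{v^-}\quad(v\text{ inner}).\tag{6}$$
By induction, $\rho_vw_v$ and $\delta\rho_{v^-}\zeta_v$ are stereographic coordinates. For a leaf $j$, let $p_j$ be the point $\zeta_j=0$. It depends semialgebraically on $(\gamma,\epsilon)$.

We use the enlarged list of parameters
$$\theta=\big(\lambda,\ (\gamma_v)_{v\ne o},\ (s_v,\eta_v,\tau_v)_{v\text{ inner}}\big),\qquad\epsilon_v=s_v^2,$$
with $s_v,\eta_v,\tau_v$ real. Call $\theta$ *geometric* if $\lambda\in[0,\Lambda]$ and
$$0<s_v<1,\qquad\eta_v=\epsilon_v\log\epsilon_v,\qquad\tau_v=1/\log(1/\epsilon_v).$$
This is a definable condition.

For every $\theta$, geometric or not, (6) defines $\rho_v$ and defines $\zeta_v$ as a Möbius function of $w_{v^-}$. So we can define domains
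$$\Omega_o=\hat{\mathbb C}\setminus\bigcup_{v'}\{|\zeta_{v'}|<1\},\qquad\Omega_v=\{|w_v|\le1\}\setminus\bigcup_{v'}\{|\zeta_{v'}|<1\}\quad(v\text{ inner}),$$
where $v'$ runs over the children of the vertex in question.

A *base point* is a parameter $\theta^0$ with $\lambda\in[0,\Lambda]$ and all $s_v=\eta_v=\tau_v=0$, satisfying the following condition. For each non-leaf $v$, the closed discs $\{|\zeta_{v'}|\le1\}$ of its children are disjoint. They lie in $\{|w_v|<1\}$ if $v$ is inner, and in $\mathbb C$ if $v=o$.

For geometric $\theta$ near a base point, the sphere is cut along circles into

- the domains $\Omega_v$;
- the *necks* $\{\epsilon_v\le|\zeta_v|\le1\}$, for inner $v$;
- the *leaf discs* $\{|\zeta_j|\le1\}$.

### Step 2. Necks and leaf discs

On a neck or leaf disc write $\zeta_v=re^{i\vartheta}$, $\epsilon=\epsilon_v$ and $\sigma=\delta^2\rho_{v^-}^2<x_0/2$. Sections are periodic or antiperiodic in $\vartheta$, according to the parity of the number of leaves in the subtree at $v$. Expand them in a real orthonormal Fourier basis, with frequencies $m\in\frac12\mathbb Z_{\ge0}$. The radial equation is
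$$(r\partial_r)^2y=\Big(m^2-\frac{4\lambda\sigma r^2}{(1+\sigma r^2)^2}\Big)y.$$
It has the positive solution $y_m=r^mF_m(\sigma r^2)$. Put
$$\beta_m(x)=m+\frac{2xF_m'(x)}{F_m(x)},\qquad I_m=\epsilon^{2m}\int_\epsilon^1\frac{dr}{r\,y_m(r)^2}.$$
By (1) and Cauchy's estimate, $\beta_m(x)-m$ is bounded uniformly in $m$ for $|x|\le x_0/2$.

The contribution of a solution $y$ to $\int(|du|^2-\lambda u^2)$ is the boundary term $[ryy']$. On a leaf disc, with $y(1)=A$, this is
$$\beta_m(\sigma)A^2.\tag{7}$$
On a neck, let $y(1)=A$ and $y(\epsilon)=B$. Write $y=y_mg$. Then $ry_m^2g'$ is constant, and $ryy'=\beta_m(\sigma r^2)y^2+(ry_m^2g')g$. So the contribution is
$$\beta_m(\sigma)A^2-\beta_m(\sigma\epsilon^2)B^2+\frac1{I_m}\Big(\frac{\epsilon^mA}{F_m(\sigma)}-\frac B{F_m(\sigma\epsilon^2)}\Big)^2.\tag{8}$$

**Claim.** *There are $\kappa,C>0$, independent of $m$, such that the coefficients of (8) extend to holomorphic functions of independent variables on the polydisc*
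$$|\lambda|<\Lambda+1,\qquad|\sigma|<x_0/2,\qquad|s|,|\eta|,|\tau|<\kappa.$$
*They are real for real arguments and bounded by $C(1+m)$. At $s=\eta=\tau=0$, the form (8) equals $\beta_m(\sigma)A^2+mB^2$.*

*Proof.* The factor $\epsilon^m=s^{2m}$ is a monomial. Write $F_m(x)^{-2}=\sum_lc_{m,l}(\lambda)x^l$. Then $c_{m,0}=1$, and $|c_{m,l}\sigma^l|\le4\cdot2^{-l}$ by (1).

For $m>0$, integration term by term gives
$$2mI_m=1-\epsilon^{2m}+\sum_{l\ge1,\ l\ne m}c_{m,l}\sigma^l\frac m{m-l}(\epsilon^{2l}-\epsilon^{2m})-2m\,c_{m,m}\sigma^m\epsilon^{2m-1}\eta.$$
The last term is present only for integer $m$. We use this formula to define the extension. In the sum $|m-l|\ge\frac12$, so $|m/(m-l)|\le1+2l$. Therefore
$$|2mI_m-1|\le C(|\epsilon|+|\eta|)$$
uniformly in $m$. For small $\kappa$, the function $1/I_m$ is thus holomorphic and bounded by $4m$.

For $m=0$ we get $I_0=\tau^{-1}+G$, where
$$G=\sum_{l\ge1}c_{0,l}\sigma^l\,\frac{1-\epsilon^{2l}}{2l}$$
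is bounded and holomorphic. Hence $1/I_0=\tau/(1+\tau G)$ is bounded and holomorphic for small $\kappa$.

In both cases $1/I_m=2m$ at $s=\eta=\tau=0$. Since $F_m(0)=1$ and $\beta_m(0)=m$, the last assertion follows. ∎

### Step 3. An analytic Fredholm family

Fix a base point $\theta^0$. On each $\Omega_v(\theta^0)$ fix a flat line bundle whose monodromy around the hole of $v'$ is $(-1)^N$, where $N$ is the number of leaves in the subtree at $v'$. On each boundary circle fix an identification of its sections with periodic or antiperiodic functions of the angle. The angle is $\arg\zeta_{v'}$ on the boundary of a hole and $\arg w_v$ on an outer circle. Let $H$ be the direct sum of the spaces of $H^1$ sections of these bundles.

For $\theta$ near $\theta^0$, identify $\Omega_v(\theta^0)$ with $\Omega_v(\theta)$ by the diffeomorphism
$$w\mapsto w+\sum_{v'}\chi_{v'}(w)\big(\zeta_{v',\theta}^{-1}(\zeta_{v',\theta^0}(w))-w\big).$$
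Here $\chi_{v'}$ is a fixed cut-off function, equal to $1$ near the closed disc of $v'$ and supported in a slightly larger disc. This map preserves the boundary angles. It is real-analytic in $\theta$ with values in $C^1$.

Define a quadratic form $\mathcal B_\theta$ on $H$ as the sum of the following terms:

- the pull-backs of
$$\int_{\Omega_v(\theta)}\Big(|\nabla u|^2-\frac{4\lambda\rho_v^2}{(1+\rho_v^2|w|^2)^2}u^2\Big)\,dA,$$
with the Euclidean gradient and area element in $w=w_v$;
- the forms (7) and the extended forms (8), summed over all leaf discs, necks and Fourier modes, where $A,B$ are the Fourier coefficients of the boundary traces of $u$.

Traces lie in $H^{1/2}$, whose squared norm is equivalent to $\sum(1+m)A^2$. By the Claim, the partial sums over modes are uniformly bounded holomorphic families of forms on $H^{1/2}$. They converge on each pair of traces, so their limit is holomorphic in operator norm. Consequently $\theta\mapsto\mathcal B_\theta$ is a real-analytic family of bounded operators $H\to H^*$ near $\theta^0$.

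By the last part of the Claim and the bound on $\beta_m-m$,
$$\mathcal B_{\theta^0}(u,u)\ge\sum_v\Big(\|du\|^2_{L^2(\Omega_v)}-C\|u\|^2_{L^2(\Omega_v)}-C\|u\|^2_{L^2(\partial\Omega_v)}\Big),$$
where we use the round metric on $\Omega_o$. The maps from $H^1(\Omega_v)$ to $L^2(\Omega_v)$ and $L^2(\partial\Omega_v)$ are compact. So $\mathcal B_{\theta^0}$ is a compact perturbation of a coercive form, and is Fredholm.

Now let $\theta$ be geometric, with configuration $P$. The bundles on the pieces glue to a flat bundle with monodromy $-1$ about each $p_j$, that is, to $\mathcal I_P$. Let $H^0\subset H_P$ consist of the sections vanishing on all the $\Omega_v$. The form $\mathcal E(u,u)=\int(|du|^2-\lambda u^2)$ is coercive on $H^0$. This follows from the choice of $\delta$ and the inequality $|d|u||\le|du|$.

Thus each $u\in H$ has a unique extension $\hat u\in H_P$ that is $\mathcal E$-orthogonal to $H^0$. It solves the equation on the necks and leaf discs. By Step 2, $\mathcal E(\hat u,\hat u)=\mathcal B_\theta(u,u)$. Therefore $u\mapsto\hat u$ gives isomorphisms
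$$\ker\mathcal B_\theta\cong V(P,\lambda),\qquad\ker(\mathcal B_\theta,\mathsf T)\cong K(P,\lambda).\tag{9}$$
Here the fixed map $\mathsf T:H\to\mathbb C^{2n}$ records Fourier mode $\frac12$ on the boundaries of the leaf discs.

### Step 4. Definability in one chart

Let $L_\theta$ be either of the two operator families in (9). Split off the kernel and a complement of the image of $L_{\theta^0}$. This writes $L_\theta$ as a $2\times2$ block matrix in which $L_{11}$ is a finite matrix and $L_{22}$ is invertible near $\theta^0$. Then
$$\dim\ker L_\theta=\dim\ker M(\theta),\qquad M=L_{11}-L_{12}L_{22}^{-1}L_{21},$$
and $M$ is a finite matrix with real-analytic entries.

Choose a closed box with rational vertices that contains $\theta^0$ in its interior, and is so small that all of the above holds on a neighbourhood of it. On this box the rank of $M$ is definable. Let $\mathcal Y\subset\mathcal X_n\times[0,\Lambda]$ be the image of the geometric parameters in the box. Then $\mathcal Y$ is definable. By (9), the functions $\dim V$ and $\dim K$ are definable on $\mathcal Y$ and take finitely many values there.

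The set $\mathcal Y$ is determined by $T$, $z$, $\delta$ and the box. So as all choices vary, we obtain only countably many sets $\mathcal Y_1,\mathcal Y_2,\dots$.

### Step 5. Finitely many charts suffice

We show that every sequence in $\mathcal X_n\times[0,\Lambda]$ has a subsequence contained in one $\mathcal Y_l$. We suppress the index of the sequence and pass to subsequences freely. Assume that $\lambda$ and all the $p_j$ converge. Choose $z$ so that its pole is not a limit point.

We build $T$ recursively, starting from the root with the set of all labels. Suppose a vertex $v$ has been constructed, together with a set of labels $j$ for which $w_v(p_j)$ converges in $\mathbb C$. Group these labels by their limits. Each group defines a child $v'$. Put $\gamma_{v'}=w_v(p_{j_0})$, where $j_0$ is the least label of the group. If the group has one element, $v'$ is a leaf. Otherwise $v'$ is inner, and we put
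$$\epsilon_{v'}=2\max_j|\zeta_{v'}(p_j)|,$$
the maximum being taken over the group. This number is positive and tends to zero.

The points of the group satisfy $|w_{v'}|\le\frac12$. One has $w_{v'}=0$, and another has $|w_{v'}|=\frac12$. So along a subsequence they converge to at least two distinct limits. Hence the recursion terminates.

The quantities $\delta\zeta_v$, $\delta\epsilon_v$, $w_v$, $\rho_v$ and $\gamma_v$ so obtained do not depend on $\delta$. The $\gamma_v$ of siblings have distinct limits, of modulus at most $\frac12$ when the parent is inner. So for a sufficiently small rational $\delta$, the geometric parameters converge to a base point. The subsequence then eventually lies in the corresponding set $\mathcal Y_l$.

If no finite union of the $\mathcal Y_l$ covered $\mathcal X_n\times[0,\Lambda]$, we could choose a sequence whose $i$-th term lies outside $\mathcal Y_1\cup\dots\cup\mathcal Y_i$. This contradicts what we have just shown. Proposition 7 follows. ∎

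## 6. Proofs of the main results

### Proof of Theorem B

By Lemma 1, only the finitely many values $n\le\Lambda-2$ occur. For each of them, Proposition 7 shows that the critical pairs in $\mathcal X_n\times[0,\Lambda]$ form a finite union of connected $C^1$ submanifolds $S$, on each of which $\dim V$ and $\dim K$ are constant.

By Proposition 6, $\lambda$ is constant on each $S$. This proves part 1. Proposition 6 and Corollary 4 also give, at points of $S$,
$$\dim S\le\dim V-\dim K\le\min\{2n,\dim V-1\}.$$
Lemma 2 extends the bound on $\dim S$ to $\mathbf d$-limits. This proves part 3.

For part 2, the case $n=1$ and the statement about four points are Proposition 5. Let $n\ge2$. Let $Z\subset\mathcal X_n\times[0,\Lambda]$ be the set of critical pairs with $\dim V\le4$. It is definable and rotation invariant, and $\dim Z\le3$ by the bound above.

For an ordered configuration, let $j$ be the least index with $p_j\ne\pm p_1$. There is a unique rotation taking $p_1$ to the north pole and $p_j$ into a fixed open meridian. This gives a definable bijection $Z\cong SO(3)\times Z_0$, where $Z_0$ is the set of normalised pairs. Hence $\dim Z_0\le0$, and $Z_0$ is finite.

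Finally, apply Proposition 6 to the three-dimensional rotation orbit of any critical pair. It gives $\dim V-\dim K\ge3$. So on $Z$ we have $\dim V=4$ and $\dim K=1$, and each pair in $Z$ carries one critical eigensection up to scaling. This proves part 2. ∎

### Proof of Theorem A

By Proposition 5, $\dim V(P,\lambda)=4$ in both cases. Suppose the theorem fails. Then there are critical eigensections $f_i\in K(P_i,\lambda_i)$ with $\mathbf d(P_i,P)\to0$ and $\lambda_i\to\lambda$, none of which is a multiple of a rotation of $f$.

By Lemma 1, $|P_i|$ is bounded. By Lemma 2, $\dim V(P_i,\lambda_i)\le4$ for large $i$, so $f_i$ is minimal. By Theorem B(2), after passing to a subsequence there is a single $f_*\in K(P_*,\lambda_*)$ with
$$P_i=R_iP_*,\qquad\lambda_i=\lambda_*,\qquad f_i=c_i\,f_*\circ R_i^{-1}.$$
We may assume that $R_i\to R$ in $SO(3)$. Then $\lambda_*=\lambda$ and $\mathbf d(RP_*,P)=0$, so $RP_*=P$.

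Thus $f$ and $f_*\circ R^{-1}$ both lie in $K(P,\lambda)$. If $|P|\ge4$, this space is a line. If $|P|=2$, Proposition 5(b) applies. In either case $f_*$ is a multiple of a rotation of $f$, and so is each $f_i$. This is a contradiction. ∎

### Proof of Proposition C

We start from the icosahedral example of Taubes and Wu [TW1], constructed by reflection as in [FMM]. Tile $S^2$ by the twenty spherical faces of the icosahedron, with vertex set $P$. Glue trivial line bundles on the faces by $-1$ across each edge. Five edges meet at each vertex, so the result is $\mathcal I_P$.

On each face take the positive normalised first Dirichlet eigenfunction, and let $\lambda$ be its eigenvalue. Adjacent faces are mirror images. By the reflection principle, these functions define a section $u\in V(P,\lambda)$. Exactly five nodal arcs meet at each vertex, so $u$ has order $\frac52$ there.

By (3), $X\mapsto Xu$ is an injective linear map from the Killing fields into $K(P,\lambda)$. If $X$ has no zero on $P$, then $f=Xu$ is non-degenerate. Every neighbourhood of $f$ in $K(P,\lambda)$ meets infinitely many lines. Only finitely many rotations preserve $P$, so only finitely many of these lines contain a rotation of $f$. Hence $f$ is not rigid. ∎
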